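\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Jet Schemes of Monomials:\\ Multiplicities and Embedded Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a field of characteristic zero, we find the local ring and the multiplicity of every irreducible component of the jet schemes of an arbitrary monomial $x_1^{a_1}\cdots x_n^{a_n}$.
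When the exponents are equal, we also find all embedded components, their multiplicities, and the Betti numbers of the jet ideals.
As an application, we bound the exponent needed to compare prolongations of ideals with prolongations of a power of their product.
\end{abstract}

\noindent\textbf{Keywords:} jet schemes, embedded primes, differential polynomials.

\noindent\textbf{MSC:} 14B10, 13D02, 12H05.

\section{Introduction}

Bounds in differential elimination are often obtained by replacing an ideal with a product of simpler ideals \cite{OPV}.
One then has to compare prolongations: if $I^{(h)}$ is the ideal generated by the elements of $I$ and their derivatives up to order $h$, one needs an exponent $d$ such that
\begin{equation}\label{eq:intro}
\left(I_1^{(h_1)}\cdots I_n^{(h_n)}\right)^d\subset\left((I_1\cdots I_n)^p\right)^{(pH)},\qquad H=h_1+\ldots+h_n.
\end{equation}
For $p=1$, Pogudin \cite{Pog} showed that the least such exponent is $D+1$, where $D=\max_i(h_i+1)(H-h_i)$.
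He derived this from his main theorem, which describes the local rings of the jet ideal $J_m(x_1\cdots x_n)$ at its minimal primes.
Repeated factors lead to monomials that are not squarefree, and these are our subject.

The minimal primes of the jet ideals of a monomial were found by Goward and Smith \cite{GS}.
Their multiplicities \cite{Yuen} and local rings \cite{Pog} were computed for squarefree monomials.
In that case the jet ideals are complete intersections, so they have no other associated primes.
Beyond it, the closest work we know is that of Bai, Gorsky and Kivinen \cite{BGK}, who found the Hilbert series and the Betti numbers of $J_m(x^2)$.
For $x^p$ with arbitrary $p$, much is known about the arc ideal, in which all derivatives are imposed \cite{Levi,BMS,AS,AP}, but those results do not describe the finite jet ideals.

We first extend the theorems of \cite{Yuen,Pog} to every monomial $x_1^{a_1}\cdots x_n^{a_n}$ (Theorem~\ref{th:local}).
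Each associated prime of the $m$-th jet ideal is a coordinate prime $\pp_\lambda$, where $\lambda\in\mathbb{Z}_{\geqslant0}^n$ records the orders of vanishing of a jet.
Put $L=\sum\lambda_i$ and $r=\sum a_i\lambda_i-m-1$.
We describe the completed local ring at each $\pp_\lambda$.
At a minimal prime it is a complete intersection, of length
\[
\frac{(L+r)!}{r!\,\lambda_1!\cdots\lambda_n!},
\]
although the jet scheme itself need not even be equidimensional.

Most of the work concerns embedded primes, which do not occur in the squarefree case.
For $(x_1\cdots x_n)^p$ we determine all of them (Theorem~\ref{th:embedded}): the prime $\pp_\lambda$ is associated if and only if
\[
L+(p-1)\left\lfloor\frac{L-1}{2}\right\rfloor\leqslant m+1\leqslant pL.
\]
We compute the multiplicity of each such prime, and we extend the recursion of \cite{BGK} for the Betti numbers to all $n$ and $p$ (Corollary~\ref{cor:betti}).
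For unequal exponents, we reduce the problem of embedded primes to an explicit graded algebra but do not solve it (Remark~\ref{rem:open}).

Finally, for $p\geqslant2$ we prove that the least exponent in \eqref{eq:intro} lies between $D+1$ and $D+(p+1)(H+1)$ (Theorem~\ref{th:degree} and Corollary~\ref{cor:ideals}).
For $n=1$ the exponent $p(h_1+1)$ suffices, whereas the exponent that follows from \cite{Pog} is quadratic both in $p$ and in $h_1$.

\section{Preliminaries}

\subsection{Differential algebra}

All fields have characteristic zero, and all algebras are commutative with unity.
For a differential field $K$, we write $K\{y_1,\ldots,y_n\}$ for the polynomial ring in the variables $y_i^{(j)}$, $j\geqslant0$, with the derivation $(y_i^{(j)})'=y_i^{(j+1)}$.
The differential ideal generated by $f$ is denoted by $[f]$.

\subsection{Jet schemes}

Fix a field $k$, an integer $m\geqslant0$, and a vector $\aaa=(a_1,\ldots,a_n)$ of positive integers.
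Let
\[
R=k[x_{i,j}\mid 1\leqslant i\leqslant n,\ 0\leqslant j\leqslant m],\qquad X_i=\sum_{j=0}^m x_{i,j}t^j.
\]
The jet ideal $J_m(\mathbf{x}^\aaa)\subset R$ of the monomial $\mathbf{x}^\aaa=x_1^{a_1}\cdots x_n^{a_n}$ is generated by the coefficients of $t^0,\ldots,t^m$ in $\prod X_i^{a_i}$.
Under the substitution $y_i^{(j)}=j!\,x_{i,j}$, these coefficients become nonzero multiples of $\mathbf{y}^\aaa$ and its first $m$ derivatives.

For $\lambda\in\{0,\ldots,m+1\}^n$, put
\[
\pp_\lambda=(x_{i,j}\mid j<\lambda_i)\subset R,\qquad K_\lambda=k(x_{i,j}\mid\lambda_i\leqslant j\leqslant m).
\]
The prime $\pp_\lambda$ contains $J_m(\mathbf{x}^\aaa)$ exactly when $\aaa\cdot\lambda\geqslant m+1$.

\subsection{Multiplicities}

Let $A$ be a Noetherian local ring, or a positively graded algebra, with (homogeneous) maximal ideal $\mathfrak m$.
For an $A$-module $N$, let $\Gamma(N)$ be the set of elements killed by a power of $\mathfrak m$.
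The \emph{multiplicity} of an ideal $J\subset R$ along a prime $\pp$ is the length of $\Gamma((R/J)_\pp)$; see \cite[\S3.6]{Eis}.
It is positive exactly when $\pp$ is an associated prime of $J$.
For a minimal prime it is the length of the local ring.

We use two standard facts about a flat map $A\to B$.
Extension of ideals commutes with finite intersections.
If moreover $\mathfrak mB$ is primary to the maximal ideal of $B$, then $\Gamma(B)=\Gamma(A)B$.

The Hilbert series of a graded module is denoted by $\HS$, and inequalities between series are coefficientwise.
We write $(q)_j=(1-q)\cdots(1-q^j)$.

\section{Facts about powers of polynomials}

This section studies the graded algebras that will serve as local models of the jet schemes.

\begin{definition}
For $\lambda\in\mathbb{Z}_{\geqslant0}^n$, let $L=\sum\lambda_i$ and $S_\lambda=k[e_{i,j}\mid1\leqslant i\leqslant n,\ 1\leqslant j\leqslant\lambda_i]$, with $\deg e_{i,j}=j$.
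Put
\[
f_i=1+e_{i,1}s+\ldots+e_{i,\lambda_i}s^{\lambda_i},\qquad \Phi=f_1^{a_1}\cdots f_n^{a_n}=\sum_j\Phi_js^j.
\]
For $r\in\mathbb Z$, we define $C_{\lambda,r}=S_\lambda/(\Phi_j\mid j>r)$.
\end{definition}

For $\aaa=(1,\ldots,1)$ and $r=0$, this is the algebra that \cite[Lemma 4.3]{Pog} identifies with the block-symmetric part of the coinvariant algebra of the symmetric group.

\begin{lem}\label{lem:generators}
For $r\geqslant0$, the ideal $(\Phi_j\mid j>r)$ is generated by $\Phi_{r+1},\ldots,\Phi_{r+L}$.
\end{lem}

\begin{proof}
Let $u=\prod f_i$ and $v=\sum a_if_i'u/f_i$, where the prime denotes $d/ds$.
Then $u\Phi'=v\Phi$, $u(0)=1$, $\deg u\leqslant L$, and $\deg v<L$.
The coefficient of $s^{N-1}$ in this identity gives $N\Phi_N\in(\Phi_{N-1},\ldots,\Phi_{N-L})$.
Induction on $N>r+L$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:ci}
Suppose that $r\geqslant0$ and that $r<a_i$ whenever $\lambda_i>0$.
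Then $C_{\lambda,r}$ is an Artinian complete intersection, and
\[
\HS C_{\lambda,r}=\frac{(q)_{L+r}}{(q)_r(q)_{\lambda_1}\cdots(q)_{\lambda_n}}.
\]
\end{prop}

\begin{proof}
At a point of $\operatorname{Spec}C_{\lambda,r}$ over $\bar k$ we have $\sum a_i\deg f_i=\deg\Phi\leqslant r$, which forces $f_i=1$ for all $i$.
By Lemma~\ref{lem:generators}, the $L$ homogeneous polynomials $\Phi_{r+1},\ldots,\Phi_{r+L}$ in $L$ variables have only the trivial common zero.
They therefore form a regular sequence, and their degrees give the formula.
\end{proof}

We now drop the restriction on $r$ and consider a single polynomial.
Until Corollary~\ref{cor:several}, let $n=1$ and $a_1=p$.
We write $S_L=k[e_1,\ldots,e_L]$, $\mathfrak a(L,r)=(\Phi_j\mid j>r)$, and $C(L,r)=S_L/\mathfrak a(L,r)$.
Thus $C(L,r)=0$ for $r<0$, and $C(L,r)=S_L$ for $r\geqslant pL$.
In the remaining range $0\leqslant r<pL$, we call the pair $(L,r)$ \emph{proper}.
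For $L\geqslant1$ we have $C(L,r)/(e_L)=C(L-1,r)$.
For $1\leqslant i\leqslant p$, put
\[
W(L,r,i)=\begin{cases}C(L,r)/(e_L^i)&\text{if $(L,r)$ is proper},\\ C(L,r)&\text{otherwise}.\end{cases}
\]
Since $\Phi_{pL}=e_L^p$, we always have $W(L,r,p)=C(L,r)$.

Filtering by powers of one variable is the device behind the Rogers--Selberg recursions for the arc ideal \cite{CLM}.
For $p=2$, the two maps in the next lemma correspond to the ones used in \cite[\S\S3, 5]{BGK}.

\begin{lem}\label{lem:maps}
Let $(L,r)$ be proper, $C=C(L,r)$, and $0\leqslant\ell<p$.
Multiplication by $\Phi_r$ and by $e_L^\ell$ gives well-defined surjections
\begin{align}
C(L-1,r)&\longrightarrow\ker\bigl(C\to C(L,r-1)\bigr),\label{eq:mapA}\\
W(L-1,r-\ell,p-\ell)&\longrightarrow e_L^\ell C/e_L^{\ell+1}C.\label{eq:mapB}
\end{align}
\end{lem}

\begin{proof}
The coefficient of $s^{r+L-1}$ in $f_1\Phi'=pf_1'\Phi$ gives
\begin{equation}\label{eq:syz}
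(pL-r)\,e_L\Phi_r=(r+L)\Phi_{r+L}+\sum_{j=1}^{L-1}(r+L-j-pj)\,e_j\Phi_{r+L-j}.
\end{equation}
Hence $e_L\Phi_r\in\mathfrak a(L,r)$, which proves the claim about \eqref{eq:mapA}.

It follows that $e_L\,\mathfrak a(L,r-1)\subset\mathfrak a(L,r)$.
Iterating, we get $e_L^\ell\,\mathfrak a(L,r-\ell)\subset\mathfrak a(L,r)$; for $\ell>r$ this says that $e_L^\ell\in\mathfrak a(L,r)$.
So $e_L^\ell C/e_L^{\ell+1}C$ is a quotient of $C(L-1,r-\ell)$.
If $(L-1,r-\ell)$ is proper, we must also check that $e_{L-1}^{p-\ell}$ maps to zero.
In that case $pL-p+\ell>r$, and
\[
\Phi_{pL-p+\ell}\equiv\binom p\ell e_L^\ell e_{L-1}^{p-\ell}\pmod{e_L^{\ell+1}}.\qedhere
\]
\end{proof}

We will prove that both maps are bijective by playing them against each other.
The maps \eqref{eq:mapB} bound the Hilbert series from above, and the maps \eqref{eq:mapA} bound it from below.
For $1\leqslant i\leqslant p$, define $\eta(L,r,i)$ to be $0$ for $r<0$, to be $1/(q)_L$ for $r\geqslant pL$, and by
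\begin{equation}\label{eq:rec}
\eta(L,r,i)=\sum_{\ell=0}^{i-1}q^{L\ell}\,\eta(L-1,r-\ell,p-\ell)
\end{equation}
for proper $(L,r)$.

\begin{lem}\label{lem:difference}
The difference $\Delta(L,r,i)=\eta(L,r,i)-\eta(L,r-1,i)$ is given by
\[
\Delta(L,r,i)=\begin{cases}
q^{Li}/(q)_L&\text{if }r=pL,\\
q^r\eta(L-1,r,i)&\text{if }0\leqslant r<pL-p+i,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
We use induction on $L$.
The cases $L=0$, $r<0$, and $r>pL$ are immediate.
For $L\geqslant1$, formula \eqref{eq:rec} gives $\eta(L,pL-1,i)=(1-q^{Li})/(q)_L$, which settles the case $r=pL$.
For proper $(L,r)$ we have
\[
\Delta(L,r,i)=\sum_{\ell=0}^{i-1}q^{L\ell}\Delta(L-1,r-\ell,p-\ell).
\]

Suppose that $r<p(L-1)$.
By induction, $\Delta(L-1,r-\ell,p-\ell)=q^{r-\ell}\eta(L-2,r-\ell,p-\ell)$ for every $\ell$, both sides being zero if $\ell>r$.
By \eqref{eq:rec}, the sum equals $q^r\eta(L-1,r,i)$.

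Suppose that $r=p(L-1)+c$ with $0\leqslant c<p$.
By induction, only the summand with $\ell=c$ can be nonzero.
It is present exactly when $c<i$, and it equals
\[
q^{Lc}q^{(L-1)(p-c)}/(q)_{L-1}=q^r\eta(L-1,r,i).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:exact}
We have $\HS C(L,r)=\eta(L,r,p)$, and the maps \eqref{eq:mapA} and \eqref{eq:mapB} are bijective.
\end{prop}

\begin{proof}
The surjections \eqref{eq:mapB} and induction on $L$ give $\HS W(L,r,i)\leqslant\eta(L,r,i)$.
Fix $L\geqslant1$.
The equality $\HS C(L,r)=\eta(L,r,p)$ holds for $r\geqslant pL$, and also for $r=pL-1$, where $C(L,r)=S_L/(e_L^p)$.
Suppose that it holds for a proper pair $(L,r)$.
Then \eqref{eq:mapA} and Lemma~\ref{lem:difference} give
\begin{align*}
\HS C(L,r-1)&\geqslant\HS C(L,r)-q^r\HS C(L-1,r)\\
&\geqslant\eta(L,r,p)-q^r\eta(L-1,r,p)\\
&=\eta(L,r-1,p)\geqslant\HS C(L,r-1).
\end{align*}
So equality holds throughout.
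This proves the formula by descending induction on $r$, and it shows that \eqref{eq:mapA} is injective.
A nonzero kernel in \eqref{eq:mapB} would give $\HS C(L,r)\neq\eta(L,r,p)$, so these maps are injective as well.
\end{proof}

Proposition~\ref{prop:exact} yields a filtration of $C(L,r)$ whose factors are polynomial rings.
The factors equal to $k$ bound $\Gamma(C(L,r))$ from above, but such a factor need not come from a torsion element.
To produce enough torsion elements we use Bezoutians; see \cite{SS} for this classical construction.

Let $S=S_L$, and let $\mathbf g=(g_1,\ldots,g_L)$ be homogeneous elements of $S$ without constant terms.
They need not form a regular sequence.
In $S\otimes_kS=k[e,e']$, write
\[
g_i(e)-g_i(e')=\sum_jb_{ij}\,(e_j-e_j')
\]
with homogeneous $b_{ij}$.
Let $\Bez(\mathbf g)$ be the image of $\det(b_{ij})$ in $S/(\mathbf g)\otimes_kS/(\mathbf g)$; for $L=0$ it is $1$.
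We use the following standard fact.

\begin{quote}
$(*)$\quad If $\mathbf w=(w_1,\ldots,w_L)$ is a regular sequence in a ring and $\boldsymbol\gamma=b\mathbf w=\tilde b\mathbf w$ for square matrices $b,\tilde b$, then $\det b\equiv\det\tilde b$ modulo $(\gamma_1,\ldots,\gamma_L)$.
\end{quote}

Indeed, one can change the rows one at a time. Each change is a combination of Koszul relations, and by Cramer's rule it alters the determinant by an element of $(\boldsymbol\gamma)$.

By $(*)$, the element $\Bez(\mathbf g)$ does not depend on the choice of $b_{ij}$, and so it is invariant under exchanging the two tensor factors.
By Cramer's rule it is killed by every $e_j-e_j'$.
Therefore
\[
\BB(\mathbf g)=\{(1\otimes\alpha)\Bez(\mathbf g)\mid\alpha\colon S/(\mathbf g)\to k\text{ linear}\}
\]
is a finite-dimensional graded ideal of $S/(\mathbf g)$.
In particular, $\BB(\mathbf g)\subset\Gamma(S/(\mathbf g))$.

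\begin{lem}\label{lem:bez}
Let $\mathbf f,\mathbf g$ be two such tuples with $\mathbf g=A\mathbf f$ for a square matrix $A$ over $S$.
Let $\pi\colon S/(\mathbf g)\to S/(\mathbf f)$ be the projection, and let $\delta\colon S/(\mathbf f)\to S/(\mathbf g)$ be multiplication by $\det A$.
Then $\delta\BB(\mathbf f)\subset\BB(\mathbf g)$.
If $\delta$ is injective, then $\pi\BB(\mathbf g)=\BB(\mathbf f)$.
\end{lem}

\begin{proof}
The map $\delta$ is well defined by Cramer's rule.
Let $b_{\mathbf f}$ and $b_{\mathbf g}$ be matrices defining the two Bezoutians.
In the ring $S\otimes_kS/(\mathbf f)$, the elements $e_j-e_j'$ form a regular sequence, and
\[
b_{\mathbf g}\,(e-e')=\mathbf g(e)=A(e)\,b_{\mathbf f}\,(e-e').
\]
Hence $(*)$ gives
\[
(1\otimes\pi)\Bez(\mathbf g)=(\delta\otimes1)\Bez(\mathbf f).
\]
Applying linear functionals to the second factor proves the first claim.
Applying a functional $\alpha$ to the first factor gives $\pi\bigl((\alpha\otimes1)\Bez(\mathbf g)\bigr)=(\alpha\delta\otimes1)\Bez(\mathbf f)$.
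If $\delta$ is injective, every functional on $S/(\mathbf f)$ has the form $\alpha\delta$, and the second claim follows.
\end{proof}

\begin{definition}
For $L\geqslant1$, let
\[
\PP(L,r)=\Bigl\{(\ell_0,\ldots,\ell_L)\in\mathbb Z_{\geqslant0}^{L+1}\Bigm|\textstyle\sum_j\ell_j=r,\ \ \ell_{j-1}+\ell_j<p\text{ for }1\leqslant j\leqslant L\Bigr\}.
\]
The \emph{weight} of $\ell\in\PP(L,r)$ is $w(\ell)=\sum_jj\ell_j$.
\end{definition}

The inequalities are the ones that define Levi's basis modulo $[y^p]$; see \cite{Levi,AS}.
Grouping adjacent entries in pairs bounds $r$, and tuples supported on even indices attain every value up to this bound. Thus
\begin{equation}\label{eq:nonempty}
\PP(L,r)\neq\varnothing\iff0\leqslant r\leqslant(p-1)\lceil(L+1)/2\rceil.
\end{equation}

\begin{prop}\label{prop:torsion}
For $L\geqslant1$, we have $\HS\Gamma(C(L,r))=\sum_{\ell\in\PP(L,r)}q^{w(\ell)}$.
\end{prop}

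\begin{proof}
For $L\geqslant1$, let $\omega(L,r,i)$ be the sum of $q^{w(\ell)}$ over those $\ell\in\PP(L,r)$ with $\ell_L<i$.
Put $\omega(0,r,i)=1$ for $r\geqslant0$ and $\omega(0,r,i)=0$ for $r<0$.
If $(L,r)$ is not proper, then $\omega(L,r,i)=\HS\Gamma(W(L,r,i))$, since for $L\geqslant1$ both sides vanish.
If $(L,r)$ is proper, then sorting by $\ell_L$ shows that $\omega$ satisfies the recursion \eqref{eq:rec}.
The functor $\Gamma$ is left exact and the maps \eqref{eq:mapB} are bijective, so induction on $L$ gives
\[
\HS\Gamma(W(L,r,i))\leqslant\omega(L,r,i).
\]

For the opposite inequality, put $\BB(L,r)=\BB(\Phi_{r+1},\ldots,\Phi_{r+L})$ for $r\geqslant0$, and $\BB(L,r)=0$ for $r<0$.
By Lemma~\ref{lem:generators}, this is an ideal of $C(L,r)$ contained in $\Gamma(C(L,r))$.
For proper $(L,r)$, we apply Lemma~\ref{lem:bez} twice with $\mathbf g=(\Phi_{r+1},\ldots,\Phi_{r+L})$, using \eqref{eq:syz} to express $\Phi_{r+L}$.
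\begin{enumerate}
\item Let $r\geqslant1$ and $\mathbf f=(\Phi_r,\ldots,\Phi_{r+L-1})$.
Then $\det A=\pm\frac{pL-r}{r+L}e_L$, so $e_L\BB(L,r-1)\subset\BB(L,r)$.
\item Let $\mathbf f=(\Phi_{r+1},\ldots,\Phi_{r+L-1},e_L)$.
Then $S_L/(\mathbf f)=C(L-1,r)$, and expansion along the last row shows that $\BB(\mathbf f)=\BB(L-1,r)$.
Here $\det A=\frac{pL-r}{r+L}\Phi_r$, so $\delta$ is injective by Proposition~\ref{prop:exact}.
Hence $\BB(L,r)$ maps onto $\BB(L-1,r)$.
\end{enumerate}

Let $\BB(L,r,i)$ be the image of $\BB(L,r)$ in $W(L,r,i)$.
We claim that $\HS\BB(L,r,i)\geqslant\omega(L,r,i)$.
If $(L,r)$ is not proper, then either $\omega(L,r,i)=0$, or $L=0$ and $\BB(0,r,i)=k$.
Let $(L,r)$ be proper and $C=C(L,r)$.
For $\ell\leqslant r$, item 1 gives $e_L^\ell\BB(L,r-\ell)\subset\BB(L,r)$.
By item 2, the image of $\BB(L,r)\cap e_L^\ell C$ in
\[
e_L^\ell C/e_L^{\ell+1}C\cong W(L-1,r-\ell,p-\ell)
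\]
therefore contains $\BB(L-1,r-\ell,p-\ell)$.
This is trivially true for $\ell>r$ as well.
Summing over $\ell<i$ proves the claim by induction on $L$.
The case $i=p$ of the two inequalities is the proposition.
\end{proof}

\begin{cor}\label{cor:several}
Let $n$ be arbitrary, $\aaa=(p,\ldots,p)$, and $L=\sum\lambda_i\geqslant1$. Then
\[
\HS\Gamma(C_{\lambda,r})=\frac{(q)_L}{(q)_{\lambda_1}\cdots(q)_{\lambda_n}}\sum_{\ell\in\PP(L,r)}q^{w(\ell)}.
\]
\end{cor}

\begin{proof}
Map $S_L$ to $S_\lambda$ by sending $e_j$ to the coefficient of $s^j$ in $f_1\cdots f_n$.
These $L$ coefficients have only the trivial common zero.
Hence $S_\lambda$ is a finite graded free $S_L$-module, and the degrees of a basis are counted by the fraction in the statement.
Since $C_{\lambda,r}=C(L,r)\otimes_{S_L}S_\lambda$, the result follows from Proposition~\ref{prop:torsion}.
\end{proof}

The next estimate is needed only in Section~\ref{sec:applications}.

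\begin{lem}\label{lem:weight}
If $p\geqslant2$ and $\ell\in\PP(L,r)$, then $w(\ell)\leqslant r\bigl(L+1-\frac r{p-1}\bigr)$.
\end{lem}

\begin{proof}
Let $\varphi(x)=\max(r-(p-1)x,0)$.
For $1\leqslant j\leqslant L$, the last $j$ entries of $\ell$ add up to at most $r-\varphi(\lceil j/2\rceil)$, and $w(\ell)$ is the total of these $L$ sums.
By \eqref{eq:nonempty}, $\varphi(\lceil j/2\rceil)=0$ for $j>L$.
Thus $w(\ell)\leqslant Lr-2\sum_{i\geqslant1}\varphi(i)$.
Since $\varphi$ is convex,
\[
\frac r2+\sum_{i\geqslant1}\varphi(i)\geqslant\int_0^\infty\varphi(x)\,dx=\frac{r^2}{2(p-1)}.\qedhere
\]
\end{proof}

\section{Structure of the jet schemes of $x_1^{a_1}\cdots x_n^{a_n}$}

In the following theorem, the list of minimal primes is due to \cite{GS}, and the case $\aaa=(1,\ldots,1)$ of the last assertion is \cite[Theorem 4.1]{Pog}.

\begin{thrm}\label{th:local}
Let $J=J_m(\mathbf x^\aaa)$.
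For $\lambda\in\{0,\ldots,m+1\}^n$, put $L=\sum\lambda_i$ and $r=\aaa\cdot\lambda-m-1$.
\begin{enumerate}
\item Every associated prime of $J$ is of the form $\pp_\lambda$ with $r\geqslant0$.
\item If $r\geqslant0$, the completion of $(R/J)_{\pp_\lambda}$ is isomorphic, as a $K_\lambda$-algebra, to the completion of $K_\lambda\otimes_kC_{\lambda,r}$ at its homogeneous maximal ideal.
The multiplicity of $J$ along $\pp_\lambda$ is $\dim_k\Gamma(C_{\lambda,r})$.
\item The prime $\pp_\lambda$ is a minimal prime of $J$ if and only if $0\leqslant r$ and $r<a_i$ whenever $\lambda_i>0$.
In this case
\[
(R/J)_{\pp_\lambda}\cong K_\lambda\otimes_kS_\lambda/(\Phi_{r+1},\ldots,\Phi_{r+L})
\]
is a complete intersection.
\end{enumerate}
\end{thrm}

Setting $q=1$ in Proposition~\ref{prop:ci}, we obtain the extension of Yuen's formula \cite{Yuen} to all monomials.

\begin{cor}
The multiplicity of $J_m(\mathbf x^\aaa)$ along a minimal prime $\pp_\lambda$ is $\dfrac{(L+r)!}{r!\,\lambda_1!\cdots\lambda_n!}$.
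\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:local}]
For the first assertion we may assume that $k=\bar k$, because the associated primes over $k$ are contractions of those over $\bar k$.
The connected group $\bigl((k[t]/(t^{m+1}))^\times\bigr)^n$ acts on $(X_1,\ldots,X_n)$ by multiplication and preserves $J$.
It therefore fixes each associated prime.
Its orbits are determined by the orders of vanishing of $X_1,\ldots,X_n$, so there are finitely many of them, and their closures are the sets $V(\pp_\lambda)$.
Every irreducible closed invariant set is one of these closures.

For the second assertion we replace the $X_i$ by monic polynomials, as in \cite[Lemma 4.4]{Pog}.
Let $\widehat R$ be the completion of $R_{\pp_\lambda}$.
It is a regular local ring of dimension $L$ with coefficient field $K_\lambda$.
Modulo its maximal ideal, $X_i+t^{m+1}$ has order $\lambda_i$ in $t$.
The Weierstrass preparation theorem gives
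\[
X_i+t^{m+1}=Q_iV_i,\qquad Q_i=t^{\lambda_i}+e_{i,1}t^{\lambda_i-1}+\ldots+e_{i,\lambda_i},
\]
where $V_i$ is a unit of $\widehat R[[t]]$ and the $e_{i,j}$ lie in the maximal ideal of $\widehat R$.
Comparing coefficients, we find that
\begin{equation}\label{eq:image}
x_{i,h}\in(e_{i,j}\mid j\geqslant\lambda_i-h)\widehat R\qquad\text{for }h<\lambda_i.
\end{equation}
So the $L$ elements $e_{i,j}$ generate the maximal ideal, and $\widehat R=K_\lambda[[e_{i,j}]]$.
Since the $V_i$ are units, $J\widehat R$ is generated by the coefficients of $t^0,\ldots,t^m$ in
\[
\prod_iQ_i^{a_i}=\sum_j\Phi_j\,t^{\aaa\cdot\lambda-j}.
\]
These are the $\Phi_j$ with $j>r$, which proves the isomorphism.
The formula for the multiplicity follows because $\Gamma$ commutes with completion and with extension of the ground field.

Finally, $\pp_\mu\subset\pp_\lambda$ if and only if $\mu\leqslant\lambda$ componentwise.
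So $\pp_\lambda$ is minimal exactly when $\aaa\cdot\lambda\geqslant m+1$ and lowering any positive $\lambda_i$ by one destroys this inequality.
This is the stated condition.
The local ring is then Artinian, hence complete, and Lemma~\ref{lem:generators} and Proposition~\ref{prop:ci} apply.
\end{proof}

\begin{thrm}\label{th:embedded}
Let $p\geqslant1$.
The associated primes of $J_m((x_1\cdots x_n)^p)$ are exactly the $\pp_\lambda$ for which $L=\sum\lambda_i$ satisfies
\begin{equation}\label{eq:range}
L+(p-1)\left\lfloor\frac{L-1}2\right\rfloor\leqslant m+1\leqslant pL.
\end{equation}
The multiplicity along such a prime is
\[
\frac{L!}{\lambda_1!\cdots\lambda_n!}\,\bigl|\PP(L,pL-m-1)\bigr|.
\]
\end{thrm}

\begin{proof}
The multiplicity is given by Theorem~\ref{th:local} and Corollary~\ref{cor:several}, with $r=pL-m-1$.
By \eqref{eq:nonempty}, it is nonzero exactly when \eqref{eq:range} holds.
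Note that \eqref{eq:range} forces $\lambda_i\leqslant m+1$, so $\pp_\lambda$ is defined.
\end{proof}

For example, $J_6(x^3)\subset k[x_0,\ldots,x_6]$ has the minimal prime $(x_0,x_1,x_2)$, of multiplicity $10$, and one embedded prime $(x_0,x_1,x_2,x_3)$, of multiplicity $6$.

\begin{cor}\label{cor:betti}
For $M\geqslant1$, let $\beta_M(\tau)=\sum_ib_i\tau^i$, where the $b_i$ are the total Betti numbers of the quotient by $J_{M-1}((x_1\cdots x_n)^p)$.
Put $\beta_M=1$ for $M\leqslant0$.
Then $\beta_1=1+\tau$ and
\[
\beta_{M+1}=\beta_M+\tau(1+\tau)\beta_{M-p}\qquad(M\geqslant1).
\]
The projective dimension of $R/J_m((x_1\cdots x_n)^p)$ is the largest $L$ satisfying \eqref{eq:range}.
For $p\geqslant2$, this ring is Cohen--Macaulay if and only if $m=0$ or $m=p$; for all other $m$ it has embedded primes.
\end{cor}

\begin{proof}
The ideal $J_m(x_1\cdots x_n)$ has height $m+1$, so its $m+1$ homogeneous generators form a regular sequence.
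Hence $R$ is free over the polynomial ring they generate.
This base change takes $J_m(x^p)$ to $J_m((x_1\cdots x_n)^p)$ and preserves minimal resolutions.
We may thus assume that $n=1$.
The recursion for $p=1$ comes from the Koszul complex, and for $p=2$ it is \cite[Theorem 1.4]{BGK}.

Let $p\geqslant3$.
Take $L>M$, and let $P=k[x_0,\ldots,x_{L-1}]$ have the standard grading.
Let $F_j$ be the coefficient of $t^j$ in $(\sum x_it^i)^p$, and let $\mathfrak j_M=(F_0,\ldots,F_{M-1})$.
Setting $x_j=e_{L-j}$ identifies $P/\mathfrak j_M$ with $C(L,pL-M)$, and $F_M$ with $\Phi_{pL-M}$.
By Proposition~\ref{prop:exact}, the sequence
\[
0\longrightarrow E(-p)\xrightarrow{\ F_M\ }P/\mathfrak j_M\longrightarrow P/\mathfrak j_{M+1}\longrightarrow0,\qquad E=P/(\mathfrak j_M,x_0),
\]
is exact for $M\geqslant1$.
Modulo $x_0$, the ideal $\mathfrak j_M$ is $\mathfrak j_{M-p}$ written in the variables $x_1,x_2,\ldots$.
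So the Betti numbers of $E$ are counted by $(1+\tau)\beta_{M-p}$.

We prove by induction on $M$ that $\Tor_i^P(P/\mathfrak j_M,k)$ lies in degrees congruent to $i$ modulo $p-1$.
This is clear for $M\leqslant1$.
If it holds up to $M$, then it holds for $E$, so $\Tor_i^P(E(-p),k)$ lies in degrees congruent to $i+1$.
As $p-1\geqslant2$, multiplication by $F_M$ induces the zero map on $\Tor$.
The long exact sequence now gives both the induction step and the recursion.

Return to arbitrary $p$, and let $\theta(L)$ be the left-hand side of \eqref{eq:range}.
We have $\theta(1)=1$, $\theta(2)=2$, and $\theta(L+2)=\theta(L)+p+1$.
The recursion therefore shows that $\deg\beta_{m+1}$ is the largest $L$ with $\theta(L)\leqslant m+1$.
This $L$ also satisfies $m+1\leqslant pL$, because $\theta(L+1)\leqslant pL+1$.

The minimal primes have height $L_0=\lceil(m+1)/p\rceil$.
So the ring is Cohen--Macaulay if $\theta(L_0+1)>m+1$, and it has embedded primes otherwise.
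Let $p\geqslant2$.
For $L_0\geqslant3$ we have $\theta(L_0+1)\leqslant p(L_0-1)+1\leqslant m+1$.
For $L_0=1$ and $L_0=2$, the inequality $\theta(L_0+1)>m+1$ means that $m=0$ and $m=p$, respectively.
\end{proof}

\begin{remark}\label{rem:open}
For arbitrary $\aaa$, consider the pairs $(\sigma,\ell)$ in which $\sigma_1\cdots\sigma_L$ is a word containing each letter $i$ exactly $\lambda_i$ times, and $\ell\in\mathbb Z_{\geqslant0}^{L+1}$ satisfies $\sum\ell_j=r$ and $\ell_{j-1}+\ell_j<a_{\sigma_j}$ for all $j$.
By the results above, the number of such pairs is the multiplicity along $\pp_\lambda$ if $\pp_\lambda$ is minimal, or if all exponents are equal.
We do not know whether this is true in general.
\end{remark}

\section{Applications to differential algebra}\label{sec:applications}

Let $p\geqslant2$ and $(h_1,\ldots,h_n)\in\mathbb Z_{\geqslant0}^n$, and put
\[
H=h_1+\ldots+h_n,\qquad D=\max_i\,(h_i+1)(H-h_i).
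\]
The jet $X_i=t^{h_i}$ shows that no power of $y_1^{(h_1)}\cdots y_n^{(h_n)}$ lies in the ideal generated by the derivatives of $(y_1\cdots y_n)^p$ of order less than $pH$.
We consider the first order at which some power does.

\begin{thrm}\label{th:degree}
Let $F=(y_1\cdots y_n)^p\in K\{y_1,\ldots,y_n\}$, and let $d_0$ be the least $d$ such that
\[
\left(y_1^{(h_1)}\cdots y_n^{(h_n)}\right)^d\in\left(F,F',\ldots,F^{(pH)}\right).
\]
Then
\[
D<d_0\leqslant D+(p+1)(H+1).
\]
If $n=1$, then $(p-1)(H+1)<d_0\leqslant p(H+1)$.
\end{thrm}

\begin{proof}
The lower bounds follow from known results.
Let $u=y_1\cdots y_n$.
The ideal in the statement is contained in $(u,u',\ldots,u^{(H)})$, and modulo the latter ideal the nilpotency index of $\prod y_i^{(h_i)}$ is $D+1$ by \cite[Theorem 5.1]{Pog}.
For $n=1$ the ideal is contained in $[y_1^p]$, modulo which the nilpotency index of $y_1^{(H)}$ is $(p-1)(H+1)+1$ by \cite{PogNil,AKS}.

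For the upper bounds, let $k=K$, $J=J_{pH}((x_1\cdots x_n)^p)$, and $Y=\prod x_{i,h_i}$.
Suppose that $Y^d\notin J$.
A minimal prime of $J:Y^d$ is an associated prime of $J$, so it is some $\pp_\lambda$.
Let $\mathcal O$ be the completion of $(R/J)_{\pp_\lambda}$.
Then $Y^d$ is a nonzero element of $\Gamma(\mathcal O)$.

Write $L=\sum\lambda_i=H+\kappa$, so that $r=p\kappa-1$ and $\kappa\geqslant1$.
Put
\[
T=\{i\mid\lambda_i>h_i\},\qquad\kappa_i=\lambda_i-h_i,\qquad\kappa^+=\sum_{i\in T}\kappa_i\geqslant\kappa.
\]
Let $\mu$ be obtained from $\lambda$ by replacing the entries outside $T$, if there are any, by their sum.
Multiplying together the corresponding $f_i$ makes $S_\lambda$ a finite free module over $S_\mu$, as in the proof of Corollary~\ref{cor:several}.
Hence $\mathcal O$ is flat over $C=C_{\mu,r}$, and $\Gamma(\mathcal O)=\Gamma(C)\mathcal O$.
By \eqref{eq:image}, we have $Y^d\in C_{\geqslant d\kappa^+}\mathcal O$.
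Since extension commutes with intersection, $\Gamma(C)\cap C_{\geqslant d\kappa^+}\neq0$.
Corollary~\ref{cor:several} and Lemma~\ref{lem:weight} now give
\begin{equation}\label{eq:top}
d\kappa^+\leqslant(p\kappa-1)\Bigl(H+1-\frac{\kappa-1}{p-1}\Bigr)+\sum_{i<j}\mu_i\mu_j.
\end{equation}

If $n=1$, the last sum is empty and $\kappa^+=\kappa$, so $d<p(H+1)$.

In general, the first summand in \eqref{eq:top} is nonnegative by Lemma~\ref{lem:weight}, and so it is at most $p\kappa(H+1)-\kappa(\kappa-1)$.
For $i\in T$ we have $\lambda_i\leqslant\kappa_i(h_i+1)$ and $L-\lambda_i\leqslant(H-h_i)+(\kappa-1)$.
Therefore
\[
\sum_{i<j}\mu_i\mu_j\leqslant\sum_{i\in T}\lambda_i(L-\lambda_i)\leqslant\kappa^+D+(H+\kappa)(\kappa-1).
\]
Adding the two estimates, we get
\[
d\kappa^+\leqslant\kappa^+D+p\kappa(H+1)+H(\kappa-1)<\kappa^+\bigl(D+(p+1)(H+1)\bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:ideals}
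Let $I_1,\ldots,I_n$ be arbitrary ideals in a differential $\mathbb Q$-algebra $A$.
Then
\[
\left(I_1^{(h_1)}\cdots I_n^{(h_n)}\right)^{D+(p+1)(H+1)}\subset\left((I_1\cdots I_n)^p\right)^{(pH)}.
\]
For a single ideal $I$ and any $h\geqslant0$, we have $\left(I^{(h)}\right)^{p(h+1)}\subset(I^p)^{(ph)}$.
\end{cor}

\begin{proof}
Let $d=d_0$ be as in Theorem~\ref{th:degree} for $K=\mathbb Q$, and let $\mathfrak b=((I_1\cdots I_n)^p)^{(pH)}$.
The Taylor map $f\mapsto\sum_jf^{(j)}t^j/j!$ is a ring homomorphism $A\to A[t]/(t^{pH+1})$.
Let $N_i$ be the ideal generated by the image of $I_i$.
All coefficients of elements of $(N_1\cdots N_n)^p$ lie in $\mathfrak b$.
Every $g_i\in I_i^{(h_i)}$ is the coefficient of $t^{h_i}$ in some element of $N_i$.
Substituting these elements for $X_1,\ldots,X_n$ sends $J_{pH}((x_1\cdots x_n)^p)$ into $\mathfrak b$.
Hence $(g_1\cdots g_n)^d\in\mathfrak b$ for all choices of the $g_i$.
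Polarizing in each $g_i$ in turn gives $(I_1^{(h_1)}\cdots I_n^{(h_n)})^d\subset\mathfrak b$.
\end{proof}

\begin{remark}
Taking $I_i=(y_i)$ shows that $d_0$ is exactly the least exponent for which \eqref{eq:intro} always holds.
Applying \cite[Theorem 5.1]{Pog} to $pn$ variables, with each $y_i$ repeated $p$ times, gives
\[
d_0\leqslant p\Bigl(\max_i\,(h_i+1)(pH-h_i)+1\Bigr).
\]
Theorem~\ref{th:degree} replaces this by a bound that is linear in $p$.
For fixed $p$ and $n$, it shows that $d_0/D\to1$ as the second largest $h_i$ tends to infinity.
We have not determined the exact value of $d_0$ for $p\geqslant2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
R.~Ait El Manssour and G.~Pogudin, Multiplicity structure of the arc space of a fat point, \emph{Algebra Number Theory} 18 (2024), no.~5; arXiv:2111.10446.

\bibitem{AS}
R.~Ait El Manssour and A.-L.~Sattelberger, Combinatorial differential algebra of $x^p$, arXiv:2102.03182.

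\bibitem{AKS}
T.~Arakawa, K.~Kawasetsu and J.~Sebag, A question of Joseph Ritt from the point of view of vertex algebras, arXiv:2009.04615.

\bibitem{BGK}
Y.~Bai, E.~Gorsky and O.~Kivinen, Quadratic ideals and Rogers--Ramanujan recursions, arXiv:1805.01593.

\bibitem{BMS}
C.~Bruschek, H.~Mourtada and J.~Schepers, Arc spaces and Rogers--Ramanujan identities, arXiv:1101.4950.

\bibitem{CLM}
S.~Capparelli, J.~Lepowsky and A.~Milas, The Rogers--Selberg recursions, the Gordon--Andrews identities and intertwining operators, \emph{Ramanujan J.} 12 (2006).

\bibitem{Eis}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{GS}
R.~A.~Goward and K.~E.~Smith, The jet scheme of a monomial scheme, \emph{Comm. Algebra} 34 (2006).

\bibitem{Levi}
H.~Levi, On the structure of differential polynomials and on their theory of ideals, \emph{Trans. Amer. Math. Soc.} 51 (1942).

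\bibitem{OPV}
A.~Ovchinnikov, G.~Pogudin and T.~N.~Vo, Bounds for elimination of unknowns in systems of differential-algebraic equations, \emph{Int. Math. Res. Not.} (2022).

\bibitem{PogNil}
G.~Pogudin, Prime differential nilalgebra exists, arXiv:1304.5765.

\bibitem{Pog}
G.~Pogudin, Products of ideals and jet schemes, arXiv:1610.04353.

\bibitem{SS}
G.~Scheja and U.~Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, \emph{J. Reine Angew. Math.} 278/279 (1975).

\bibitem{Yuen}
C.~Yuen, Multiplicity of jet schemes of monomial schemes, arXiv:math/0607638.

\end{thebibliography}

\end{document}
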